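# A volume proof of the Deninger–Schmidt entropy formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deninger and Schmidt proved that the principal algebraic action $X_f$ of a residually finite amenable group is expansive exactly when $f$ is invertible in $\ell^1$, and that its entropy is then the logarithm of the Fuglede–Kadison determinant of $f$. We give a short, self-contained proof, valid for all countable amenable groups. The entropy formula comes from computing the measure of one subset of a finite-dimensional torus in two ways. No tilings, periodic points or addition formula are used. Changing two steps gives the Li–Thom formula for all non-zero-divisors.

## 1. Introduction

Let $\Gamma$ be a countable group, $f=\sum_s f_s s\in\mathbb Z\Gamma$ and $\mathbb T=\mathbb R/\mathbb Z$. The Pontryagin dual of $\mathbb Z\Gamma/\mathbb Z\Gamma f$ is
$$X_f=\Big\{x\in\mathbb T^\Gamma:\ \sum_s f_s\,x_{\gamma s}=0\ \text{ for all }\gamma\in\Gamma\Big\},$$
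with the action $(\gamma x)_\sigma=x_{\gamma^{-1}\sigma}$. For amenable $\Gamma$, let $h_f$ be the entropy of this action.

**Theorem A.** *Let $\Gamma$ be a countable amenable group and $f\in\mathbb Z\Gamma$. The action on $X_f$ is expansive if and only if $f$ is invertible in $\ell^1(\Gamma)$. In this case*
$$h_f=\log\det\nolimits_{\mathcal N\Gamma}f .$$

This is the main theorem of Deninger and Schmidt [DS, Theorem 1.1], without their assumption that $\Gamma$ is residually finite.

### Previous proofs

For $\Gamma=\mathbb Z^d$ the formula is due to Lind, Schmidt and Ward [LSW]. Deninger [D] proved it for positive $f$ invertible in $\ell^1(\Gamma)$, assuming a strengthened Følner condition. The proofs known to me that cover the theorem of [DS] are the following.

- **Deninger and Schmidt [DS]** count periodic points. To compare this count with entropy they need Weiss's theorem [W] that the finite quotients have Følner fundamental domains. That theorem is proved by Ornstein–Weiss quasitiling.
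- **Li [L]** treats all amenable $\Gamma$ and all $f$ invertible in $\mathcal N\Gamma$. He uses an $\ell^2$ version of entropy, the Yuzvinskii addition formula, perturbed truncations of $f$, and quasitilings.
- **Li and Thom [LT]** treat all non-zero-divisors, and also matrices and $L^2$-torsion. They use quasitilings to express entropy through approximate solutions and settle the case of positive $f$. They then reach general $f$ through Peters' entropy formula and the addition formula.
- **L. Bowen [Bo], Kerr and Li [KL1] and Hayes [H]** compute sofic entropy, Hayes in full generality. To recover the theorem of [DS], one must also know that sofic entropy equals classical entropy for amenable groups. The proof of this in [KL2] again uses quasitilings.

### What is new

The theorems in this paper are known. The new contribution is the proof of the entropy formula.

The usual obstacle is that a square truncation of $f$ can have the wrong determinant. For $\Gamma=\mathbb Z$ and $f=1-2t$, the truncation to an interval has determinant $1$, although $h_f=\log 2$.

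We use a *rectangular* truncation $A$. Take the unknowns in a Følner set $E$, and only equations that lie entirely inside $E$. Thicken the group of solutions in $\mathbb T^E$ by a small cube. The Haar measure of the thickened group is exactly the volume of the image of the cube under $A$. Since $A$ is nearly square, the Cauchy–Binet formula gives this volume in terms of $\det AA^{\mathsf T}$, up to a subexponential factor. Packing and covering give the same measure in terms of entropy.

This handles both inequalities and non-positive $f$ at once. It needs no quasitilings, finite quotients, sofic approximations, addition formula, or multiplicativity of the Fuglede–Kadison determinant. Apart from the definitions, it uses only textbook linear algebra and analysis.

Section 3 proves the entropy formula and Section 4 the expansiveness criterion. Section 5 treats the nonexpansive case and is not needed for Theorem A.

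### Sources of ideas

Computing entropy by volumes goes back to R. Bowen [B] and [LSW]. Local and approximate solutions are used in [LT] and [H]. For $\Gamma=\mathbb Z$, Dubbini and Monge [DM] relate cube neighbourhoods of linear recurrences modulo $1$ to Mahler measure, in a Diophantine setting. Step 2 below is a weak form of the volume formula for zonotopes [S]. Step 3 is the standard moment proof of Szegő's limit theorem, as in [Lü] and [D]. The correction by $f^{-1}$ in Step 5 is the homoclinic point idea of [LS] and [DS].

## 2. Definitions

**Convolution.** For $g\in\ell^1(\Gamma)$ put
$$(\rho_g w)_\gamma=\sum_s g_s\,w_{\gamma s}.$$
The operator $\rho_g$ has matrix $(g_{\gamma^{-1}\sigma})_{\gamma,\sigma}$ and has norm at most $\|g\|_1$ on every $\ell^p(\Gamma)$. Moreover $\rho_g\rho_{g'}=\rho_{gg'}$. Since $f$ is integral and finitely supported, $\rho_f$ also acts on $\mathbb T^\Gamma$, where its kernel is $X_f$. All our operators have real matrices, so we use real scalars.

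**Determinant.** The algebra $\mathcal N\Gamma$ consists of the bounded operators $M$ on $\ell^2(\Gamma)$ that commute with left translations. All diagonal entries of such an $M$ are equal, and their common value is the trace $\tau(M)$. We have
$$\tau(MM')=\sum_\gamma M_{1,\gamma}M'_{\gamma,1}=\sum_\gamma M'_{1,\gamma^{-1}}M_{\gamma^{-1},1}=\tau(M'M).$$
Put $B=\rho_f\rho_f^*$. Let $\mu$ be the probability measure on $[0,\|B\|]$ with $\int\varphi\,d\mu=\tau(\varphi(B))$ for continuous $\varphi$. By definition,
$$\log\det\nolimits_{\mathcal N\Gamma}f=\tfrac12\int\log t\,d\mu(t).$$
For invertible $\rho_f$ this is $\frac12\tau(\log B)$, as in [DS].

**Følner sets.** For amenable $\Gamma$, fix any right Følner sequence $(E_n)$. Thus $|E_ns\setminus E_n|=o(|E_n|)$ for each $s\in\Gamma$. We write $E=E_n$, and unlabelled limits and $o(\cdot)$ refer to $n\to\infty$. For every finite $K\subset\Gamma$, summing over $s\in K$ gives
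$$|EK\setminus E|=o(|E|),\qquad |\{\gamma\in E:\gamma K\not\subset E\}|=o(|E|).\tag{1}$$

**Entropy.** For $t\in\mathbb T$, let $|t|$ be its distance to $0$. A subset of $X_f$ is *$(K,\varepsilon)$-separated* if any two distinct points $x,x'$ in it satisfy $|x_\gamma-x'_\gamma|>\varepsilon$ for some $\gamma\in K$. Let $N(K,\varepsilon)$ be the largest size of such a set. Then
$$h_f=\lim_{\varepsilon\to0}h(\varepsilon),\qquad h(\varepsilon)=\limsup\frac{\log N(E,\varepsilon)}{|E|}.$$
This is the usual separated-set form of topological entropy, and the one used in [DS]. For its agreement with the other definitions, see [D, §2] or [L, §§2, 4]. We do not need to know in advance that it is independent of the Følner sequence.

## 3. Proof of the entropy formula

Assume that $f$ has an inverse $g\in\ell^1(\Gamma)$. Choose a finite symmetric set $S$ containing $1$ and the support of $f$. Put
$$F=\{\gamma\in\Gamma:\gamma S\subset E\}\subset E,\qquad p=|F|,\qquad k=|E|-p .$$
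Applying (1) to $KS$ shows that, for each finite $K$,
$$\gamma K\subset F\quad\text{for all but }o(|E|)\text{ elements }\gamma\in E.\tag{2}$$
In particular $k=o(|E|)$, and we may assume $p>0$.

Let $A$ be the $F\times E$ integer matrix $(f_{\gamma^{-1}\sigma})_{\gamma\in F,\,\sigma\in E}$. The rows of $\rho_f$ indexed by $F$ are supported in $E$, so
$$AA^{\mathsf T}=B_F,$$
the $F\times F$ submatrix of $B$. Since $\rho_f$ is invertible, $B\ge aI$ for some $a>0$. Hence $B_F\ge aI$, and $A$ has rank $p$.

The matrix $A$ therefore induces a surjective homomorphism $\bar A:\mathbb T^E\to\mathbb T^F$. Fix $0<\varepsilon<1/\|f\|_1$ and define three compact subsets of $\mathbb T^E$:
$$Y=\ker\bar A,\qquad Q=[0,\varepsilon]^E \bmod 1,\qquad Z=Y+Q .$$
Write $m$ for Haar probability measure on any torus. Steps 1–3 compute $m(Z)$ in terms of the determinant. Steps 4 and 5 compare it with entropy.

### Step 1. The measure of $Z$ is a Euclidean volume

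We have $Z=\bar A^{-1}(\bar AQ)$. A continuous surjective homomorphism of compact groups preserves Haar measure, so $m(Z)=m(\bar AQ)$.

Each coordinate of the set $A[0,\varepsilon]^E\subset\mathbb R^F$ ranges over an interval of length $\varepsilon\|f\|_1<1$. Reduction modulo $1$ is thus injective on this set, and
$$m(Z)=\varepsilon^{p}\,V,\qquad\text{where } V=\operatorname{vol}_p\big(A[0,1]^E\big).\tag{3}$$

### Step 2. The volume is nearly a determinant

Let $D$ be the largest absolute value of a $p\times p$ minor of $A$. Let $c=2^k\binom{|E|}{k}$, the number of $p$-dimensional faces of the cube $[0,1]^E$. We claim that
$$D\le\sqrt{\det B_F}\le cD\qquad\text{and}\qquad D\le V\le cD .$$

The first pair of inequalities follows from the Cauchy–Binet formula: $\det AA^{\mathsf T}$ is the sum of the squares of the $\binom{|E|}k$ maximal minors.

For the second pair, $A$ maps each $p$-dimensional face onto a parallelepiped whose volume is the absolute value of a maximal minor, and every such minor occurs. So it suffices to show that these parallelepipeds cover $A[0,1]^E$.

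Suppose $u\in[0,1]^E$ has more than $p$ coordinates in $(0,1)$. The corresponding columns of $A$ are linearly dependent. We can therefore vary those coordinates, keeping $Au$ fixed, until one of them reaches $0$ or $1$. Repeating this moves $u$ into a $p$-dimensional face, which proves the claim.

Now $c\le(6|E|/k)^k$ if $k>0$, and $c=1$ if $k=0$. Since $k=o(|E|)$, we get $\log c=o(|E|)$. Hence
$$\log V=\tfrac12\log\det B_F+o(|E|).\tag{4}$$

### Step 3. The determinants converge

The entry $B_{\gamma,\sigma}$ vanishes unless $\sigma\in\gamma S^2$. Expanding matrix products gives
$$\big((B_F)^j\big)_{\gamma,\gamma}=(B^j)_{\gamma,\gamma}=\tau(B^j)\qquad\text{whenever }\gamma S^{2j}\subset F .$$
For fixed $j$, this covers all but $o(p)$ diagonal entries, by (2). The remaining ones are bounded by $\|B\|^j$. Therefore
$$\frac1p\operatorname{tr}\varphi(B_F)\longrightarrow\int\varphi\,d\mu\tag{5}$$
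for all polynomials $\varphi$. By Weierstrass approximation, (5) holds for all continuous $\varphi$ on $[0,\|B\|]$. Since $B\ge aI$ and $B_F\ge aI$, the choice $\varphi(t)=\log\max(t,a)$ gives
$$\frac1p\log\det B_F\longrightarrow\int\log t\,d\mu(t).\tag{6}$$

Combining (3), (4) and (6) with $p/|E|\to1$, we obtain
$$\lim\frac1{|E|}\log\frac{m(Z)}{\varepsilon^{|E|}}=\log\det\nolimits_{\mathcal N\Gamma}f.\tag{7}$$

### Step 4. Packing

If $x\in X_f$, then $x|_E\in Y$. As $x$ runs through an $(E,\varepsilon)$-separated set, the cubes $x|_E+Q$ are disjoint subsets of $Z$. Thus $N(E,\varepsilon)\,\varepsilon^{|E|}\le m(Z)$, and (7) gives
$$h(\varepsilon)\le\log\det\nolimits_{\mathcal N\Gamma}f.\tag{8}$$

### Step 5. Covering

Put $\partial=ES\setminus F$ and $b_\gamma=\sum_s|g_s|\,\mathbf 1_\partial(\gamma s)$. By (1) and (2),
$$\sum_{\gamma\in\Gamma} b_\gamma=\|g\|_1\,|\partial|=o(|E|).$$

Given $y\in Y$, lift it to $w\in[0,1)^E$ and extend $w$ by zero to $\Gamma$. Then $\rho_fw$ is integer-valued on $F$ and vanishes outside $ES$. Its coordinatewise fractional part $r$ therefore satisfies $0\le r\le\mathbf 1_\partial$. Since $\rho_f(w-\rho_gr)=\rho_fw-r$ is integer-valued, the point
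$$x=(w-\rho_gr)\bmod 1$$
lies in $X_f$. It satisfies $|y_\gamma-x_\gamma|\le|(\rho_gr)_\gamma|\le b_\gamma$ for all $\gamma\in E$.

Fix an $(E,\varepsilon^2)$-separated subset of $X_f$ of the largest size. By maximality, $x$ is within $\varepsilon^2$ of one of its points in every coordinate of $E$. Hence $Z=Y+Q$ is covered by the images in $\mathbb T^E$ of $N(E,\varepsilon^2)$ boxes with side lengths $\varepsilon+2\varepsilon^2+2b_\gamma$, $\gamma\in E$. Using $1+t\le\exp t$, we get
$$\frac{m(Z)}{\varepsilon^{|E|}}\le N(E,\varepsilon^2)\prod_{\gamma\in E}\Big(1+2\varepsilon+\frac{2b_\gamma}{\varepsilon}\Big)\le N(E,\varepsilon^2)\exp\big(2\varepsilon|E|+o(|E|)\big).$$

Together with (7) and (8), this gives
$$h(\varepsilon)\le\log\det\nolimits_{\mathcal N\Gamma}f\le h(\varepsilon^2)+2\varepsilon .$$
Letting $\varepsilon\to0$ proves the entropy formula. ∎

## 4. Proof of the expansiveness criterion

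This part holds for every countable group. We follow the argument in [DS], which comes from [ER] and [C]. At one point [DS] quote a theorem of Kaplansky [K]; we include its short standard proof.

The action is expansive if some neighbourhood $U$ of $0$ in $X_f$ satisfies $\bigcap_\gamma\gamma U=\{0\}$. By the definition of the product topology, this is equivalent to the following: for some $\delta>0$, the only $x\in X_f$ with $\sup_\gamma|x_\gamma|<\delta$ is $0$.

**Invertible implies expansive.** Let $x\in X_f$ satisfy $\sup_\gamma|x_\gamma|<1/\|f\|_1$. Lift $x$ to $w\in\ell^\infty(\Gamma)$ with $\|w\|_\infty<1/\|f\|_1$. Then $\rho_fw$ is integer-valued and has norm less than $1$, so it is zero. Thus $w=\rho_{f^{-1}}\rho_fw=0$.

**Expansive implies invertible.** First, $\rho_f$ is injective on $\ell^\infty(\Gamma)$. Otherwise small multiples of a nonzero vector in its kernel, reduced modulo $1$, would contradict expansiveness.

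For $v\in\ell^1(\Gamma)$ and $w\in\ell^\infty(\Gamma)$ we have $\langle vf,w\rangle=\langle v,\rho_fw\rangle$. By the Hahn–Banach theorem, the left ideal $\ell^1(\Gamma)f$ is therefore dense in $\ell^1(\Gamma)$. So it contains an element at distance less than $1$ from the identity, and such an element is invertible. Hence $gf=1$ for some $g\in\ell^1(\Gamma)$.

It remains to show that $fg=1$. On $\ell^2(\Gamma)$ we have $\rho_g\rho_f=I$, so $\rho_f$ is bounded below. The orthogonal projection onto its range is
$$P=\rho_f(\rho_f^*\rho_f)^{-1}\rho_f^*\in\mathcal N\Gamma .$$
The trace property gives $\tau(P)=\tau(I)$. Thus the orthogonal projection $I-P$ has zero diagonal, and so is zero. Hence $\rho_f$ is surjective, $\rho_f\rho_g=I$, and $fg=1$.

This completes the proof of Theorem A. ∎

## 5. Supplement: the nonexpansive case

The same method proves the theorem of Li and Thom on principal actions [LT, Theorem 1.2, scalar case]. By contrast, the approximation of determinants along finite quotients used in [DS] can fail without invertibility, as Kammeyer [Ka] has shown.

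**Theorem B.** *Let $\Gamma$ be a countable amenable group. Suppose $f\in\mathbb Z\Gamma$ satisfies $vf\ne0$ for all nonzero $v\in\mathbb Z\Gamma$. Then $h_f=\log\det_{\mathcal N\Gamma}f$.*

*Proof.* Keep the notation of Section 3. A linear dependence among the rows of the integer matrix $A$ would give a nonzero $v\in\mathbb Z\Gamma$, supported in $F$, with $vf=0$. So $A$ still has rank $p$. Steps 1, 2 and 4 and formula (5) are unchanged. Only (6) and Step 5 need new proofs.

**Proof of (6).** Apply (5) to $\varphi(t)=\log(t+\eta)$ and let $\eta\downarrow0$. By monotone convergence,
$$\limsup \frac1p\log\det B_F\le\int\log t\,d\mu(t).$$
As $\det B_F$ is a positive integer, this also shows that the integral is finite.

For the reverse inequality we use a classical convexity argument. Let $u_1,\dots,u_p\in\mathbb R^F\subset\ell^2(\Gamma)$ be an orthonormal eigenbasis of $B_F$, with eigenvalues $\lambda_i$. Let $\mu_i$ be the spectral measure of $B$ at $u_i$, so that $\lambda_i=\int t\,d\mu_i(t)$. For continuous $\varphi$,
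$$\sum_i\langle\varphi(B)u_i,u_i\rangle=\sum_{\gamma\in F}\varphi(B)_{\gamma,\gamma}=p\,\tau(\varphi(B)).$$
Thus $\sum_i\mu_i=p\mu$, and Jensen's inequality gives
$$\log\det B_F=\sum_i\log\lambda_i\ge\sum_i\int\log t\,d\mu_i(t)=p\int\log t\,d\mu(t).$$
This proves (6), and hence (7) and (8).

**Replacement for Step 5.** We use Finner's form [Fi] of the Loomis–Whitney inequality. (The related inequality of Shearer is applied to amenable entropy in [DFR].) Let $(K_i)$ be a finite family of subsets of $E$, with each point of $E$ in at most $q$ of them, where $q\geq1$. Let $Z_i$ be the projection of $Z$ to $\mathbb T^{K_i}$. Then
$$m(Z)^q\le\prod_i m(Z_i).\tag{9}$$

To prove this, put $\psi_i(z)=\mathbf 1_{Z_i}(z|_{K_i})$, so that $m(Z)\le\int\prod_i\psi_i^{1/q}\,dm$. Integrate over one coordinate. At most $q$ factors depend on it. By Hölder's inequality, the result is at most the same product with each $\psi_i$ replaced by its integral over that coordinate. Repeating this for every coordinate gives (9).

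Now fix a nonempty finite set $K\subset\Gamma$ and a $(K,\varepsilon^2)$-separated set $C\subset X_f$ of size $N(K,\varepsilon^2)$. The open set
$$O=\Big\{y\in\mathbb T^\Gamma:\ \max_{\sigma\in K}|y_\sigma-x_\sigma|<2\varepsilon^2\text{ for some }x\in C\Big\}$$
contains $X_f$. By compactness, there is a finite set $L\supset K\cup\{1\}$ such that $O$ contains every $y\in\mathbb T^\Gamma$ with $(\rho_fy)|_L=0$.

Let $J=\{\gamma:\gamma L\subset F\}\subset E$. By (2), $|J|/|E|\to1$. Take $\gamma\in J$ and $y\in Y$, extended by zero to $\Gamma$. The translate $\sigma\mapsto y_{\gamma\sigma}$ satisfies the equations indexed by $L$, so it lies in $O$. The projection of $Z$ to $\mathbb T^{\gamma K}$ is therefore covered by $N(K,\varepsilon^2)$ cubes of side $\varepsilon+4\varepsilon^2$.

Each point of $E$ lies in at most $|K|$ of the sets $\gamma K$, $\gamma\in J$. So (9) gives
$$m(Z)^{|K|}\le\Big(N(K,\varepsilon^2)\,(\varepsilon+4\varepsilon^2)^{|K|}\Big)^{|J|}.$$
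Take logarithms, divide by $|K||E|$, and apply (7). We obtain
$$\log\det\nolimits_{\mathcal N\Gamma}f\le\frac{\log N(K,\varepsilon^2)}{|K|}+\log(1+4\varepsilon).$$
This holds for every nonempty finite $K$. Letting $K$ run through the Følner sequence and using (8) gives
$$h(\varepsilon)\le\log\det\nolimits_{\mathcal N\Gamma}f\le h(\varepsilon^2)+4\varepsilon .$$
Let $\varepsilon\to0$. ∎
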